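\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\sgn}{\,{\rm sgn}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\def\rr{\mathbb{R}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\cgk{C_{GK}}
\def\ml{\mathcal{L}}
\def\mm{\mathcal{M}}
\def\ou{\bar u}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Oleinik's estimate for nonlocal convection]{Oleinik's estimate for nonlocal convection diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Oleinik's estimate for one-dimensional equations in which both the diffusion and the convection are nonlocal, answering a question of L.~I.~Ignat and T.~I.~Ignat. It holds for every smooth, strictly monotone two-point interaction with a finite second moment and a uniformly convex macroscopic flux. The initial data are merely measurable, the constant is asymptotically sharp, and the remainder, which cannot be removed, decays exponentially. We also show that all ancient solutions are nonincreasing in space, describe the long-time behaviour in the uniform norm, and obtain the estimate for smooth strictly monotone difference schemes with any stencil.
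\end{abstract}

\maketitle

{\textit{Mathematics Subject Classification 2020}:} 35L65, 35B40, 35B53, 45G10, 65M12.

{\textit{Key words}:} Oleinik's estimate, nonlocal convection, nonlocal diffusion, Liouville theorem, monotone schemes

\section{Introduction}

This paper deals with one-sided Lipschitz bounds for the equation
\begin{equation}\label{eq}
\left\{
\begin{array}{l}
u_t(t,x)=\displaystyle\int_{\rr}\Phi\big(x-y;u(t,y),u(t,x)\big)dy,\quad t>0,\ x\in\rr,\\[10pt]
u(0)=\varphi .
\end{array}
\right.
\end{equation}
The guiding example is the nonlocal viscous Burgers' equation of Du, Kamm, Lehoucq and Parks \cite{DKLP},
\begin{equation}\label{dklp}
u_t=\int_\rr K(x-y)(u(y)-u(x))dy+\int_\rr G(x-y)\Big(\frac{u(y)+u(x)}2\Big)^2dy,
\end{equation}
where $K\geq0$ is even with mass one and $G$ is odd. Ignat and Ignat \cite{II} found the asymptotic profile of its integrable solutions under the assumptions
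\begin{equation}\label{hyp.II}
K\in L^1(\rr,1+x^2),\qquad |G|\leq\cgk K,\qquad \|\varphi\|_{L^\infty(\rr)}\leq m<1/\cgk,
\end{equation}
together with $m\leq 1/(2\cgk)$ and the positivity of $K$ near the origin.

The theory of the conservation law $u_t+f(u)_x=0$ with convex $f$ rests on the inequality $\partial_xf'(u)\leq1/t$, see \cite{Ol,Hoff}. It gives compactness, decay and uniqueness, and it does not involve the initial data. Whether any estimate of this kind holds when the convection is nonlocal is stated as an open problem in \cite{II}. We show that it holds for \eqref{dklp} under \eqref{hyp.II} alone, and more generally for the following class.

Let $I$ be a compact interval. The function $\Phi(z;a,b)$ is measurable in $z\in\rr$ and of class $C^4$ in $(a,b)\in I^2$. We assume that there are even nonnegative kernels $K_0$ and $K_1$, with $\int K_0>0$ and $K_1\in L^1(\rr,1+z^2)$, such that
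\begin{gather}
\Phi(-z;b,a)=-\Phi(z;a,b),\label{H1}\\
\Phi_a(z;a,b)\geq K_0(z),\qquad |\partial_a^i\partial_b^j\Phi(z;a,b)|\leq K_1(z)\quad\text{for } i+j\leq4.\label{H2}
\end{gather}
Condition \eqref{H1} expresses the conservation of mass, and the lower bound in \eqref{H2} is the strict monotonicity. The macroscopic flux is assumed to be uniformly convex:
\begin{equation}\label{H3}
f(a):=\frac12\int_\rr z\,\Phi(z;a,a)dz\quad\text{satisfies}\quad f''>0\ \text{on } I.
\end{equation}
Hypotheses \eqref{H1}--\eqref{H3} are in force in Theorems \ref{oleinik}--\ref{asimp}. All initial data and solutions are Borel functions with values in $I$. Our main result is the following.

\begin{theorem}\label{oleinik}
For any $\eps>0$ there are $C_\eps,c_\eps>0$, independent of $\varphi$, such that every solution of \eqref{eq} satisfies
\begin{equation}\label{main}
f'(u(t,y))-f'(u(t,x))\leq(1+\eps)\frac{y-x}{t}+C_\eps e^{-c_\eps t},\qquad\forall\, t>0,\ x<y.
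\end{equation}
If $\varphi$ is Lipschitz, then $\partial_xf'(u(t))\leq(1+\eps)/t$ for all $t\geq T(\eps,{\rm Lip}\,\varphi)$.
\end{theorem}

For \eqref{dklp} we take $I=[-m,m]$ and $\Phi=K(z)(a-b)+G(z)(a+b)^2/4$. Then $\Phi_a\geq(1-m\cgk)K$ and $f(a)=Ba^2/2$, where $B=\int zG(z)dz$. Changing $(u,G)$ into $(-u,-G)$ if $B<0$, we obtain under \eqref{hyp.II} that
\[
B\big(u(t,y)-u(t,x)\big)\leq(1+\eps)\frac{y-x}t+C_\eps e^{-c_\eps t}.
\]
The theorem also covers all bounded nonnegative solutions of the Ignat--Rossi equation $u_t=J\ast u-u+G\ast u^2-u^2$, see \cite{IR}. Here $J$ and $G$ are any probability densities with finite second moments, $J$ is even, $\int zG>0$, and $\Phi=J(z)(a-b)+G(z)a^2-G(-z)b^2$. Another example is the pair-interaction model of \cite{DHL} with an integrable interaction kernel and a smooth, strictly monotone two-point flux.

Neither term in \eqref{main} can be essentially improved. Rarefaction waves show that the factor $1+\eps$ cannot be replaced by a number less than one, see Theorem \ref{asimp}. The remainder is needed because an upward jump of $\varphi$ decays only exponentially, see the comment after Lemma \ref{regularity}. For $u(t/\delta,x/\delta)$, which solves the equation with interaction length $\delta$, the first term is unchanged and the remainder becomes $C_\eps e^{-c_\eps t/\delta}$. So the estimate is uniform in the nonlocal-to-local limit.

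Theorem \ref{oleinik} is deduced from two results of independent interest. The first says that a small upper bound on the slope evolves as it does for the conservation law, whatever the size of the negative slopes.

\begin{theorem}\label{stability}
For any $\eps>0$ there is $W_\eps>0$ such that, if $0<W\leq W_\eps$ and $\partial_xf'(\varphi)\leq W$ in the sense of distributions, then
\begin{equation}\label{lip+}
\partial_xf'(u(t))\leq(1+\eps)\frac{W}{1+Wt},\qquad\forall\, t\geq0.
\end{equation}
\end{theorem}

The second is a Liouville theorem.

\begin{theorem}\label{liouville}
Any solution of the equation in \eqref{eq} that is defined for all $t\leq0$ is nonincreasing in $x$.
\end{theorem}

The threshold in \eqref{hyp.II} is the right one for Theorem \ref{stability}. Suppose that $\cgk$ is the best constant and that $|\ou|>1/\cgk$. Then $\int(K+\ou G)(-y)\zeta(y)dy<0$ for some $0\leq\zeta\in C_c^\infty(\rr\setminus\{0\})$. If $\varphi(0)=\ou$ and $\varphi'=-\eta\zeta$ with $\eta>0$ small, differentiating \eqref{dklp} gives $u_x(0,0)=0$ and $u_{xt}(0,0)>0$. Hence \eqref{lip+} fails as $W\to0$.

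The next theorem collects some consequences for the long-time behaviour. Its first part gives the decay in $L^\infty(\rr)$, a case not covered in \cite{II}. For \eqref{dklp} the leading constant is that of the inviscid Burgers' equation.

\begin{theorem}\label{asimp}
Let $\eps>0$ and $\beta=\min_If''$. There are $C_\eps,c_\eps>0$, independent of $\varphi$, such that the following hold.

{\rm (i)} If $\ou\in I$ and $\varphi-\ou\in L^1(\rr)$, then
\[
\|u(t)-\ou\|_{L^\infty(\rr)}\leq\Big(\frac{2(1+\eps)\|\varphi-\ou\|_{L^1(\rr)}}{\beta t}\Big)^{1/2}+C_\eps e^{-c_\eps t}.
\]

{\rm (ii)} If $\varphi$ has period $L$, the oscillation of $f'(u(t))$ is at most $(1+\eps)L/t+C_\eps e^{-c_\eps t}$.

{\rm (iii)} Assume that $\varphi(x)\to u_\pm$ as $x\to\pm\infty$, and let $U$ be the entropy solution of $U_t+f(U)_x=0$ with Riemann data $(u_-,u_+)$. If $u_-\leq u_+$, then $u(t)-U(t)\to0$ uniformly on $\rr$ as $t\to\infty$. If $u_->u_+$, the same holds on the set of points at distance at least $\eps t$ from the shock.
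\end{theorem}

The method also applies to conservative difference schemes
\begin{equation}\label{scheme}
u_j^{n+1}=u_j^n-\frac{\Delta t}{\Delta x}\big[F(u^n_{j-l+1},\dots,u^n_{j+r})-F(u^n_{j-l},\dots,u^n_{j+r-1})\big]=:H(u^n_{j-l},\dots,u^n_{j+r}),
\end{equation}
where $l,r\geq0$, $l+r\geq1$, and the ratio $\Delta t/\Delta x$ is fixed.

\begin{theorem}\label{discrete}
Assume that $F\in C^4(I^{l+r})$, that $f(a)=F(a,\dots,a)$ satisfies $f''>0$ on $I$, and that all first partial derivatives of $H$ are positive on $I^{l+r+1}$. For any $\eps>0$ there are $n_\eps$ and $W_\eps>0$ such that, for all data with values in $I$,
\[
D_j^n:=\frac{f'(u^n_{j+1})-f'(u^n_j)}{\Delta x}\leq\frac{1+\eps}{n\Delta t},\qquad\forall\, n\geq n_\eps,\ j\in\mathbb Z.
\]
If $\sup_jD^0_j\leq W$ and $0<W\Delta t\leq W_\eps$, then $D^n_j\leq(1+\eps)W/(1+Wn\Delta t)$ for all $n\geq0$.
\end{theorem}

Let us compare these results with earlier work. For local convection and nonlocal diffusion, Oleinik-type estimates are proved in \cite{ST,La,CIP,IS} by examining the equation at a maximum point of the slope. For traffic models with a nonlocal velocity they are obtained in \cite{Coc}, using the algebraic structure of the one-sided exponential kernel. For difference schemes they are classical for particular three-point fluxes, namely those of Lax--Friedrichs, Godunov and Engquist--Osher \cite{Ol,GL,BO,IPZ}. They are the stability hypothesis in the error theory of Nessyahu and Tadmor \cite{NT}. We know of no earlier result for general nonlocal convection, or for the whole class of strictly monotone schemes, which goes back to Jennings \cite{Je}.

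There are two difficulties. First, in the equation for $w=u_x$ the Riccati term $-f''(u)w^2$ is replaced by $-w$ times a nonlocal average of $w$. A shock located elsewhere gives this term the wrong sign at a maximum of $w$. The diffusion need not compensate, since its kernel may vanish at that distance. We overcome this with a bounded nonlocal corrector, built in Lemma \ref{corrector}, which accounts for the compression produced by all distant waves. Second, the argument only works for small positive slopes, and the equation does not regularize instantaneously. Theorem \ref{liouville} is what shows that the positive slopes become small in a uniform time.

Some ingredients are borrowed. Weighted integrals like those in Lemma \ref{corrector} appear in blow-up proofs for the fractal Burgers' equation \cite{DDL}. The fact that limit solutions are ordered when the $L^1$ contraction is saturated underlies the stability theory of shock profiles \cite{OR,Se}. For viscous conservation laws the monotonicity of entire solutions is a consequence of Oleinik's estimate, see \cite{GS}; here we argue in the opposite direction.

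Our results do not cover degenerate interactions with $K_0=0$, or the flux $|u|^{q-1}u$, $q\neq2$, on an interval containing zero. The constant $C_\eps$ in \eqref{main} comes from a compactness argument and is not explicit.

Section \ref{well} contains the preliminary estimates. Theorem \ref{stability} is proved in Section \ref{propagation}, Theorems \ref{liouville} and \ref{oleinik} in Section \ref{ancient}, Theorem \ref{asimp} in Section \ref{expansion}, and Theorem \ref{discrete} in Section \ref{schemes}.

\section{Global well-posedness and the linearized equation}\label{well}

The letters $c,C$ denote positive constants that depend only on $\Phi$, $I$, $K_0$ and $K_1$. Any other dependence is shown by a subscript. We put $w^\pm=\max\{\pm w,0\}$, $\sigma_i=\int K_i$ and
\[
\jb z=1+|z|,\qquad\nu(z)=\jb z^{-7/4},\qquad\chi_R=\mathbf 1_{[-R,R]}.
\]

Extend $\Phi$ to $(a,b)\in\rr^2$ by projecting $a$ and $b$ onto $I$. The right hand side of \eqref{eq} is then globally Lipschitz on the space of bounded Borel functions, so there is a unique global solution. After adding $\sigma_1u$ the right hand side is order preserving, which gives the comparison principle. By \eqref{H1} constants are solutions. Therefore $u$ takes values in $I$, and $|u_t|\leq\sigma_1$.

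Condition \eqref{H1} gives $\Phi_b(z;a,b)=-\Phi_a(-z;b,a)$. It follows that the difference $w=u-\tilde u$ of two solutions satisfies
\begin{equation}\label{linear}
w_t=\ml w:=\int_\rr\big[k(t,x,y)w(y)-k(t,y,x)w(x)\big]dy,\qquad K_0(x-y)\leq k\leq K_1(x-y),
\end{equation}
where $k=\int_0^1\Phi_a(x-y;u_\theta(t,y),u_\theta(t,x))d\theta$ and $u_\theta=\tilde u+\theta w$. We denote by $P_{s,t}$ the solution operator of \eqref{linear} from time $s$ to time $t$.

\begin{lemma}\label{propagator}
Let $v$ and $\rho\geq0$ be bounded functions.

{\rm (i)} For all $\tau,R>0$ we have $P_{s,s+\tau}\rho\geq c_{\tau,R}\,\chi_R\ast\rho\geq0$.

{\rm (ii)} Let $\tau\leq1$ and $P=P_{s,s+\tau}$. Then $\nu\ast|Pv-v|\leq C\tau\,\nu\ast|v|$. If $|v|\leq\nu\ast\rho$, then $|Pv-v|\leq C\tau\,\nu\ast\rho$. In particular $\|Pv-v\|_\infty\leq C\tau\|v\|_\infty$.

{\rm (iii)} Let $\mu_j=\int|z|^jK_1(z)dz$. There are functions $0\leq\zeta_t\leq1$, with $\zeta_t(\mu_1t+d)\leq\mu_2t/d^2$ for all $d>0$, such that
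\[
\int_{|x|\leq r}|P_{s,s+t}v|dx\leq\int_\rr\zeta_t(|y|-r)|v(y)|dy,\qquad\forall\, r,t>0.
\]
\end{lemma}

\begin{proof}
Iterating Duhamel's formula gives $P_{s,s+\tau}\rho\geq e^{-\sigma_1\tau}\sum_n\frac{\tau^n}{n!}K_0^{\ast n}\ast\rho$. The convolution square of $\min\{K_0,1\}$ is continuous and positive at the origin. So some $K_0^{\ast n}$ has a positive lower bound on $[-R,R]$, and (i) follows.

Since $|\ml v|\leq\sigma_1|v|+K_1\ast|v|$, we have $|Pv-v|\leq(e^{\tau(\sigma_1+K_1\ast)}-1)|v|$. Moreover $\nu(z-h)\leq\jb h^{7/4}\nu(z)$, so that $K_1\ast\nu\leq C\nu$. This proves (ii).

For (iii) take $s=0$. Let $S_t$ be the compound Poisson process that jumps by $|h|$ with intensity $K_1(h)dh$, and let $\zeta_t(\xi)=\mathbb P(S_t\geq\xi)$. The mean of $S_t$ is $\mu_1t$ and its variance is $\mu_2t$, so the bound on $\zeta_t$ is Chebyshev's inequality. The function $\zeta_t$ is nonincreasing in $\xi$, and $\partial_t\zeta_t(\xi)=\int K_1(h)(\zeta_t(\xi-|h|)-\zeta_t(\xi))dh$. Thus $q(s,y)=\zeta_{t-s}(|y|-r)$ satisfies
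\[
q_s(s,y)+\int_\rr k(s,x,y)(q(s,x)-q(s,y))dx\leq0,\qquad q(t)=\chi_r.
\]
Hence $\int q(s)P_{0,s}|v|$ is nonincreasing in $s$, which gives (iii).
\end{proof}

\begin{lemma}\label{regularity}
Every solution of \eqref{eq} satisfies, for all $t,h>0$,
\[
\sup_x|u(t,x+h)-u(t,x)|\leq Ch+e^{-\sigma_0t/2}\sup_x|\varphi(x+h)-\varphi(x)|.
\]
\end{lemma}

\begin{proof}
The function $w=u(\cdot+h)-u$ satisfies $w_t=-\sigma w+E$, where $\sigma_0\leq\sigma(t,x)\leq\sigma_1$ and
\begin{align*}
E&=\int_\rr\big[\Phi(z;u(x+h-z),u(x))-\Phi(z;u(x-z),u(x))\big]dz\\
&=\int_\rr\big[\Phi(z+h;u(x-z),u(x))-\Phi(z;u(x-z),u(x))\big]dz.
\end{align*}
Since $\Phi\in L^1(\rr;C^1(I^2))$, it has a mollification $\tilde\Phi$ in $z$ with $\int\sup_{I^2}|\Phi_a-\tilde\Phi_a|dz\leq\sigma_0/2$. We use the first formula for $\Phi-\tilde\Phi$ and the second for $\tilde\Phi$. This gives $|E|\leq\frac{\sigma_0}2\sup|w|+Ch$, and Gronwall's lemma finishes the proof.
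\end{proof}

The second formula also shows that $E\to0$ uniformly as $h\to0$. Since $\sigma\leq\sigma_1$, a jump of $\varphi$ cannot decay faster than $e^{-\sigma_1t}$.

By Lemma \ref{regularity}, Lipschitz data give solutions that are Lipschitz uniformly in time. For these, $w=u_x$ solves \eqref{linear} with $k=\Phi_a(x-y;u(t,y),u(t,x))$. In this case we write
\[
\ml=\mm+V,\qquad\mm v(x)=\int_\rr k(t,x,y)(v(y)-v(x))dy,\qquad V=\ml1.
\]
We also set $g=1/f''\in C^2(I)$ and $Q(t,x)=\int K_1(h)(u(t,x+h)-u(t,x))^2dh$.

\begin{lemma}\label{expand}
There is a function $\gamma$ on $I\times\rr$, with $|\gamma(a,z)|\leq C\jb z^{-2}$ and $\int\gamma(a,z)dz=f''(a)$, such that Lipschitz solutions satisfy
\[
\Big|V+\int_\rr\gamma(u(t,x),z)u_x(t,x+z)dz\Big|+|(\partial_t-\mm)g(u)|\leq CQ.
\]
\end{lemma}

\begin{proof}
Let $\ou=u(x)$. We have $V=\int[\Phi_a(h;u(x-h),\ou)-\Phi_a(h;\ou,u(x+h))]dh$. By Taylor's formula,
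\[
-V=\int_\rr\Big[\Phi_{aa}(h;\ou,\ou)\int_{-h}^0u_x(x+z)dz+\Phi_{ab}(h;\ou,\ou)\int_0^hu_x(x+z)dz\Big]dh+O(Q).
\]
This defines $\gamma$, and $|\gamma|\leq2\int_{|h|\geq|z|}K_1\leq C\jb z^{-2}$. By \eqref{H1} we have $f'(a)=\int h\Phi_a(h;a,a)dh$. Therefore $\int\gamma\,dz=\int h(\Phi_{aa}+\Phi_{ab})dh=f''(\ou)$.

Similarly $u_t=\int[\Phi(h;u(x-h),\ou)-\Phi(h;\ou,\ou)]dh=\mm u+O(Q)$, while $\mm g(u)=g'(u)\mm u+O(Q)$.
\end{proof}

\section{Propagation of one-sided bounds}\label{propagation}

In this section we prove Theorem \ref{stability}. Fix a smooth positive function $\omega_1$ with
\[
\omega_1(z)=2z^{-3/4}\ \text{ for } z\geq1,\qquad\omega_1(z)=|z|^{-3/4}\ \text{ for } z\leq-1,
\]
and let $\omega_2(z)=\omega_1(-z)$. For $0<W\leq1$ and a constant $A$ we define the corrector
\begin{equation}\label{def.psi}
\psi_W=|\alpha_1|^{1/3}+|\alpha_2|^{1/3},\qquad\alpha_i(t,x)=AW^{3/4}+\int_\rr\omega_i'(z)u(t,x+z)dz.
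\end{equation}
Since $\omega_i'\in L^1(\rr)$, we have $0\leq\psi_W\leq C$ once $A$ is fixed.

\begin{lemma}\label{corrector}
There are constants $A$ and $R$ with the following property. Let $0<W\leq1$, and let $u$ be a Lipschitz solution with $u_x\leq W$ on some time interval. On that interval $\alpha_i\geq cW^{3/4}$ and
\begin{equation}\label{ineq.psi}
(\partial_t-\mm)\psi_W\geq c\,\nu\ast|u_x|-C\big(\chi_R\ast|u_x|+W\big).
\end{equation}
\end{lemma}

The point is that $\nu$ decays more slowly than the kernel $\gamma$ in Lemma \ref{expand}. A small multiple of $\psi_W$ therefore controls the tail of $V$. We postpone the proof of the lemma to the end of the section.

\begin{proof}[Proof of Theorem \ref{stability}]
We may assume that $\varphi$ is Lipschitz: otherwise we mollify $f'(\varphi)$ and pass to the limit with Lemma \ref{propagator}(iii). It suffices to obtain \eqref{lip+} with the factor $1+C\eps$ for all small $\eps$. Recall that $c$ and $C$ do not depend on $\eps$.

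Let $w=u_x$. Choose a constant $\Lambda$ with $2(\max g)P_{s,t}1\leq\Lambda$ whenever $0\leq t-s\leq1$, and set
\[
\Theta_W=g(u)+\eps\psi_{\Lambda W}.
\]
For small $\eps$ we have $g(u)\leq\Theta_W\leq g(u)+C\eps\leq2g(u)$. We claim that there are a constant $C_*$, independent of $\eps$, and numbers $\tau\in(0,\eps]$ and $W_\eps>0$ such that, for $W\leq W_\eps$,
\begin{equation}\label{onestep}
w(0)\leq W\Theta_W(0)\quad\Longrightarrow\quad w(\tau)\leq W'\Theta_{W'}(\tau),\qquad W'=W-(1-C_*\eps)\tau W^2.
\end{equation}

\medskip
\textbf{Step I. The gap between the slope and the barrier.}
Assume the hypothesis in \eqref{onestep}. Then $w\leq\Lambda W$ on $[0,\tau]$, so Lemma \ref{corrector} applies to $\psi_{\Lambda W}$. We introduce the functions of $x$ alone
\[
\rho=W\Theta_W(0)-w(0)\geq0,\qquad Z=\nu\ast(\rho+W)\geq cW.
\]
Let $\tau$ be small and $0\leq s\leq\tau$. Lemma \ref{propagator}(ii) gives
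\begin{equation}\label{Z1}
\nu\ast|w(s)-w(0)|\leq C\tau Z,\qquad\tfrac12Z-CW\leq\nu\ast|w(s)|\leq CZ.
\end{equation}
Consequently, for all $z\in\rr$ and $L\geq1$,
\begin{gather}
|u(s,x+z)-u(s,x)|\leq C\min\{1,\jb z^{7/4}Z(x)\},\label{Z2}\\
\chi_L\ast|w(s)|\leq\chi_L\ast\rho+C_L(W+\tau Z).\label{Z3}
\end{gather}
With $\mathcal E=(\partial_t-\ml)\Theta_W$, Duhamel's formula reads
\begin{equation}\label{duhamel}
w(\tau)=W\Theta_W(\tau)-W\int_0^\tau P_{s,\tau}\mathcal E(s)ds-P_{0,\tau}\rho.
\end{equation}

\medskip
\textbf{Step II. Lower bound for $\mathcal E$.}
The errors will be measured by
\[
\mathcal R=\jb\cdot^{-2}\ast\rho+Q+(\tau+W^{1/2})Z.
\]
We insert in Lemma \ref{expand} the identity
\begin{align*}
w(s,x+z)={}&Wg(u(s,x))+\big[w(s)-w(0)-\rho+\eps W\psi_{\Lambda W}(0)\big](x+z)\\
&+W\big[g(u(0,x+z))-g(u(s,x))\big].
\end{align*}
Since $gf''=1$, the first term contributes exactly $W$ to $-V$. By \eqref{Z2} the last term is bounded by $CW(\tau+\jb z^{7/8}Z^{1/2})$, and $WZ^{1/2}\leq CW^{1/2}Z$. Using also \eqref{Z1} we find
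\[
|V+W|\leq C\eps W+C\mathcal R.
\]
Lemma \ref{corrector}, together with \eqref{Z1} and \eqref{Z3} for $L=R$, gives
\[
(\partial_t-\mm)\psi_{\Lambda W}\geq cZ-CW-C\mathcal R.
\]
Now $\mathcal E=(\partial_t-\mm)g(u)+\eps(\partial_t-\mm)\psi_{\Lambda W}-V\Theta_W$ and $\Theta_W(s)\geq g(u(0))-C\eps$. Hence
\begin{equation}\label{E1}
\mathcal E(s)\geq W\big(g(u(0))-C\eps\big)+c\eps Z-C\mathcal R.
\end{equation}

To estimate $\mathcal R$ we split the integrals at a distance $L\geq1$. For $|h|>L$, \eqref{Z2} gives
\[
(u(s,x+h)-u(s,x))^2\leq CL^{-1/4}\jb h^2Z.
\]
For $|h|\leq L$, \eqref{Z3} and the boundedness of $u$ show that the same square is at most $C\chi_L\ast\rho+C_L(\tau Z+W^2)$. Also $\jb\cdot^{-2}\leq\chi_L+L^{-1/4}\nu$. Thus
\[
\mathcal R\leq C\chi_L\ast\rho+\big(CL^{-1/4}+C_L(\tau+W^{1/2})\big)Z.
\]
We fix $L$ large, depending on $\eps$. For all sufficiently small $\tau$ and $W$, \eqref{E1} then yields
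\begin{equation}\label{E2}
\mathcal E(s)\geq\mathcal E_0:=W\big(g(u(0))-C\eps\big)+c\eps Z-C\chi_L\ast\rho.
\end{equation}

\medskip
\textbf{Step III. Proof of \eqref{onestep}.}
We have $|\mathcal E_0|\leq C_LZ$, so Lemma \ref{propagator}(ii) gives $P_{s,\tau}\mathcal E_0\geq\mathcal E_0-C_L\tau Z$. We now fix $\tau$ so small that this loss is absorbed by the term $c\eps Z$ in \eqref{E2}. By \eqref{duhamel} and Lemma \ref{propagator}(i),
\[
w(\tau)\leq W\Theta_W(\tau)-\tau W^2\big(g(u(0))-C\eps\big)+(C\tau W-c_{\tau,L})\chi_L\ast\rho.
\]
The last term is nonpositive if $W_\eps$ is small.

It remains to replace $W$ by $W'$. We have $0\leq W-W'\leq\tau W^2$ when $C_*\eps\leq1$, and $\alpha_i\geq cW^{3/4}$. So \eqref{def.psi} gives $|\Theta_W-\Theta_{W'}|\leq C\eps\tau W^{5/4}$. Therefore
\[
W\Theta_W(\tau)-W'\Theta_{W'}(\tau)\leq\tau W^2\big[(1-C_*\eps)g(u(0))+C\eps\big],
\]
with $C$ independent of $C_*$. Since $g\geq c$, claim \eqref{onestep} follows for $C_*$ large.

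\medskip
\textbf{Step IV. Iteration.}
The assumption of the theorem says that $w(0)\leq Wg(\varphi)\leq W\Theta_W(0)$. Iterating \eqref{onestep} we get $w(n\tau)\leq W_n\Theta_{W_n}(n\tau)$, where $1/W_n\geq1/W+(1-C_*\eps)n\tau$. For $n\tau\leq t\leq(n+1)\tau$, Lemma \ref{propagator} gives $w(t)\leq W_n(g(u(t))+C\eps)$. Multiplying by $f''(u(t))$ we obtain \eqref{lip+} with the factor $1+C\eps$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{corrector}]
We fix the time and, after a translation, prove the estimates at $x=0$. Put $w=u_x$, $\ou=u(0)$ and
\[
M(r)=\int_{-r}^r|w|dz,\qquad\la=\sup_{r\geq1}\frac{M(r)}r,\qquad J=\int_{|z|\geq1}\frac{(u(z)-\ou)^2}{|z|^{11/4}}dz.
\]
Since $|w|\leq2W-w$, we have $M(r)\leq8rW+u(-r')-u(r')$ for every $r'\in[r,2r]$. Averaging in $r'$ and using Cauchy's inequality we get
\begin{equation}\label{M}
M(r)\leq CrW+C\min\{1,r^{7/8}J^{1/2}\},\qquad r\geq1.
\end{equation}

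\medskip
\textbf{Step I. The size of $\alpha_i$.}
We integrate by parts on $|z|\leq1/W$. Since $u$ is bounded and $0\leq|w|+w\leq2W$,
\[
\int_\rr\omega_i'u\,dz=-\int_{|z|\leq1/W}\omega_iw\,dz+O(W^{3/4})=\int_{|z|\leq1/W}\omega_i|w|dz+O(W^{3/4}).
\]
Hence we can fix $A$ such that
\[
c\alpha\leq\alpha_i(0)\leq C\alpha,\qquad\text{where}\quad\alpha:=W^{3/4}+\int_{|z|\leq1/W}\jb z^{-3/4}|w|dz.
\]
In particular $\alpha_i(0)\geq cW^{3/4}$ and $\alpha\leq C$. We also have $\la\leq C\alpha$, by the definition of $\alpha$ for $r\leq1/W$ and by \eqref{M} for $r>1/W$. Finally, summing \eqref{M} over dyadic radii $r$ gives
\begin{equation}\label{alphaJ}
\alpha\leq CW^{3/4}+C\sum_r\min\{r^{-3/4},r^{1/8}J^{1/2}\}\leq C(W^{3/4}+J^{3/7}).
\end{equation}

\medskip
\textbf{Step II. The gain from the convexity of $f$.}
We prove that, for $R$ large enough,
\begin{equation}\label{transport}
(\partial_t-\mm)\alpha_i(0)\geq cJ-C\big(M(R)^2+W^2\big).
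\end{equation}
Write $\omega=\omega_i$. We will use the bounds
\begin{equation}\label{incr}
|u(z)-\ou|\leq\la\jb z,\qquad\int_\rr\nu(z)|u(z-h)-u(z)|dz\leq C\la\jb h.
\end{equation}
The first is clear. For the second, note that $\int_{-r}^r|u(z-h)-u(z)|dz\leq C\la\jb hr$ for all $r\geq1$. Indeed, this follows from the first bound when $r\leq|h|$, and the integral is at most $|h|M(2r)$ when $r\geq|h|$. We then sum over dyadic radii.

Let $\mm_0v(x)=\int\Phi_a(h;\ou,\ou)(v(x-h)-v(x))dh$ be the operator with frozen coefficients. By \eqref{incr} we have $|\alpha_i(-h)-\alpha_i(0)|\leq C\la\jb h$ and $|k(t,0,-h)-\Phi_a(h;\ou,\ou)|\leq\la\jb hK_1(h)$. Thus
\begin{equation}\label{freeze}
|(\mm-\mm_0)\alpha_i(0)|\leq C\la^2.
\end{equation}

Let $\Psi(h;a,b)$ be $\Phi(h;a,b)$ minus its first order Taylor polynomial at $(a,b)=(\ou,\ou)$. Then $\Psi$ satisfies \eqref{H1}, and $u_t(z)=\mm_0u(z)+\int\Psi(h;u(z-h),u(z))dh$. The operator $\mm_0$ commutes with convolutions. Symmetrizing by $(z,h)\mapsto(z-h,-h)$ we obtain
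\[
(\partial_t-\mm_0)\alpha_i(0)=\frac12\iint_{\rr^2}\big(\omega'(z)-\omega'(z-h)\big)\Psi(h;u(z-h),u(z))dzdh.
\]
We compare this with
\[
T:=\frac12\iint_{\rr^2}h\,\omega''(z)\Psi(h;u(z),u(z))dzdh=\int_\rr\omega''(z)\big[f(u(z))-f(\ou)-f'(\ou)(u(z)-\ou)\big]dz.
\]
Fix $h$. On the set $|z|\leq2|h|$ the two integrands are bounded, respectively, by
\[
CK_1(h)\la^2\jb h^2\big(\nu(z)+\nu(z-h)\big)\qquad\text{and}\qquad CK_1(h)\la^2|h|\jb z^{-3/4}.
\]
On the set $|z|>2|h|$ we have
\begin{gather*}
|\omega'(z)-\omega'(z-h)-h\omega''(z)|\leq Ch^2\jb z^{-15/4},\qquad|\Psi(h;u(z-h),u(z))|\leq CK_1(h)\la^2\jb z^2,\\
|\Psi(h;u(z-h),u(z))-\Psi(h;u(z),u(z))|\leq CK_1(h)\la\jb z\,|u(z-h)-u(z)|.
\end{gather*}
So there the difference of the integrands is at most
\[
CK_1(h)\nu(z)\big(\la^2h^2+\la|h|\,|u(z-h)-u(z)|\big).
\]
By \eqref{incr}, each of these three bounds has integral in $z$, over the corresponding set, at most $C\la^2\jb h^2K_1(h)$. Integrating in $h$ and using \eqref{freeze} we conclude that
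\[
|(\partial_t-\mm)\alpha_i(0)-T|\leq C\la^2.
\]
Since $f''\geq c$ and $\omega''\geq c|z|^{-11/4}$ for $|z|\geq1$, we have $T\geq cJ-C\la^2$. By \eqref{M},
\[
\la\leq M(R)+CW+CR^{-1/8}J^{1/2},\qquad R\geq1.
\]
This proves \eqref{transport} for all large $R$. We choose $R_0$ with $\int_{|h|\leq R_0}K_0>0$ and fix such an $R\geq R_0+1$.

We have $M(R)+W\leq C\alpha\leq C$ and $\alpha^{-2/3}W^{7/4}\leq W$. So \eqref{transport} and \eqref{alphaJ} give
\begin{equation}\label{gain1}
\alpha_i(0)^{-2/3}(\partial_t-\mm)\alpha_i(0)\geq c\alpha^{5/3}-C(M(R)+W).
\end{equation}

\medskip
\textbf{Step III. The gain from the concavity of the cube root.}
Let $\eta(\xi)=\xi^{1/3}$. At $x=0$ we have
\begin{gather*}
(\partial_t-\mm)\eta(\alpha_i)=\eta'(\alpha_i)(\partial_t-\mm)\alpha_i+\int_\rr k(t,0,y)B_i(y)dy,\\
B_i(y)=\eta(\alpha_i(0))+\eta'(\alpha_i(0))(\alpha_i(y)-\alpha_i(0))-\eta(\alpha_i(y))\geq0.
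\end{gather*}
Let $|y|\leq R_0$. Then $0<\alpha_i(y)\leq\alpha_i(0)+C\la\leq C\alpha$, and hence
\[
B_i(y)\geq c\alpha^{-5/3}(\alpha_i(y)-\alpha_i(0))^2.
\]
The weights were chosen so that $(\omega_1-\omega_2)'=-\frac34|z|^{-7/4}$ on both half-lines $|z|\geq1$. Since $-w\geq|w|-2W$, we obtain for $|y|\leq R_0$
\[
\partial_x(\alpha_1-\alpha_2)(y)=\int_\rr(\omega_1-\omega_2)'(z)w(y+z)dz\geq X:=c(\nu\ast|w|)(0)-C(M(R)+W).
\]
It follows that $B_1(y)+B_2(y)\geq c\alpha^{-5/3}(X^+)^2y^2$ for these $y$. Using $k\geq K_0$ and \eqref{gain1} we arrive at
\[
(\partial_t-\mm)\psi_W(0)\geq c\big(\alpha^{5/3}+\alpha^{-5/3}(X^+)^2\big)-C(M(R)+W)\geq2cX-C(M(R)+W).
\]
This is \eqref{ineq.psi}.
\end{proof}

\section{Ancient solutions and Oleinik's estimate}\label{ancient}

We begin with two compactness lemmas. The first is the usual consistency argument for monotone approximations \cite{CM,DHL}.

\begin{lemma}\label{hyperbolic}
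Let $u_n$ be solutions of \eqref{eq}, let $\la_n\to\infty$, and put $v_n(t,x)=u_n(\la_nt,\la_nx)$. Assume that $\{v_n(t)\}_n$ is relatively compact in $L^1_{loc}(\rr)$ for each $t\in[0,1]$. Then, along a subsequence, $v_n(t)\to v(t)$ in $L^1_{loc}(\rr)$ for all $t\in[0,1]$, where $v$ is the entropy solution of $v_t+f(v)_x=0$ with initial datum $v(0)$.
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(\rr)$, and let $\Psi$ satisfy \eqref{H1} and $|\Psi|\leq CK_1$. Writing $\Psi_n=\Psi(h;v_n(x-h/\la_n),v_n(x))$ we have
\begin{equation}\label{weak}
\la_n\iint_{\rr^2}\Psi_n\,\zeta(x)dxdh=\frac12\iint_{\rr^2}\Psi_n\,\la_n\big(\zeta(x)-\zeta(x-h/\la_n)\big)dxdh.
\end{equation}
With $\Psi=\Phi$ this gives $|\frac d{dt}\int v_n\zeta|\leq C\|\zeta'\|_{L^1(\rr)}$. So a subsequence converges weakly, and hence in $L^1_{loc}(\rr)$, for every $t$. The limit $v$ is weakly continuous in time.

For $\xi\in I$ take $\Psi(h;a,b)=\Phi(h;a\vee\xi,b\vee\xi)-\Phi(h;a\wedge\xi,b\wedge\xi)$. Since $\Phi_a\geq0$,
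\[
\sgn(b-\xi)\big[\Phi(h;a,b)-\Phi(h;\xi,\xi)\big]\leq\Psi(h;a,b).
\]
Thus $\partial_t|v_n-\xi|\leq\la_n\int\Psi_ndh$. We test this inequality and pass to the limit in \eqref{weak} by dominated convergence. Since $\frac12\int h\Psi(h;v,v)dh=\sgn(v-\xi)(f(v)-f(\xi))$, we obtain Kruzhkov's entropy inequalities, including the initial term. They characterize the entropy solution \cite{Kr}.
\end{proof}

Uniformly Lipschitz solutions on intervals $[-t_n,0]$, $t_n\to\infty$, have a locally uniformly convergent subsequence. The limit is a solution defined for all $t\leq0$. The next lemma transfers information from these limits to the slopes.

\begin{lemma}\label{slopes}
Let $u_n$ be uniformly Lipschitz solutions on $[-t_n,0]$, with $t_n\to\infty$. Assume that, for every sequence $x_n$, all locally uniform limit points of $u_n(\cdot,x_n+\cdot)$ are nonincreasing in $x$. Then $\limsup_n\esssup_x\partial_xu_n(0,x)\leq0$.
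\end{lemma}

\begin{proof}
Let $w_n=\partial_xu_n$, let $k_n$ be its kernel in \eqref{linear}, and put $q_n(s,x)=\int k_n(s,x,y)w_n(s,y)dy$. For almost every $x$, equation \eqref{linear} gives
\[
w_n(0,x)\leq e^{-\sigma_0t_n}\|w_n(-t_n)\|_\infty+\int_{-t_n}^0e^{\sigma_0s}q_n^+(s,x)ds.
\]
It suffices to show that the integral tends to zero along any sequence $x=x_n$. After translating and extracting a subsequence we may assume that $x_n=0$ and $u_n\to U$ locally uniformly. For each $s$, $w_n(s)$ converges weakly-$\ast$ to $U_x(s)\leq0$, and $k_n(s,0,\cdot)$ converges in $L^1(\rr)$ to a nonnegative function. Hence $q_n^+(s,0)\to0$, and dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
It is enough to prove that $u(0)$ is nonincreasing. Applying Lemma \ref{regularity} from initial times that tend to $-\infty$, we see that $u$ is uniformly Lipschitz.

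\medskip
\textbf{Step I. Periodic approximation.}
Restrict $u(-n)$ to $[-n^{5/4},n^{5/4}]$ and extend it by even reflections to a function with period $L_n=4n^{5/4}$. Let $u_n$ be the solution on $[-n,0]$ with this datum at time $-n$. The $u_n$ are uniformly Lipschitz. For fixed $r$ and large $n$, Lemma \ref{propagator}(iii) gives
\begin{equation}\label{approx}
\int_{|x|\leq r}|u_n(0,x)-u(0,x)|dx\leq Cn^{-1/4}.
\end{equation}

\medskip
\textbf{Step II. A long time interval with almost no cancellation.}
In this step the integrals in $x$ are taken over one period. Write $a=u_n(t,x-h)$ and $b=u_n(t,x)$. By periodicity, $\int\int_a^b\Phi(h;\xi,\xi)d\xi dx=0$. So \eqref{H1} and \eqref{H2} give
\[
\frac d{dt}\int u_n^2dx=\iint\!\!\int_a^b\big[\Phi(h;a,b)-\Phi(h;\xi,\xi)\big]d\xi\,dhdx\leq-\iint K_0(h)(b-a)^2dhdx.
\]
Hence the last integral is at most $CL_n/n$ at some time in $[-n,-n/2]$.

Let $w_{n,h}=u_n(\cdot+h)-u_n$ for $0<h\leq1$. By the Riemann--Lebesgue lemma,
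\[
|e^{ih\xi}-1|^2\leq4\min\{1,\xi^2\}\leq C\int_\rr K_0(z)|e^{iz\xi}-1|^2dz.
\]
Parseval's identity shows that $\int w_{n,h}^2\leq CL_n/n$ at the same time. Therefore $\int|w_{n,h}|\leq CL_nn^{-1/2}\leq Cn^{3/4}$ at that time.

Each $w_{n,h}$ solves an equation of the form \eqref{linear}, with an operator $\ml_{n,h}$. Thus
\begin{equation}\label{defect}
d_{n,h}:=\ml_{n,h}w_{n,h}^+-\partial_tw_{n,h}^+\geq0,\qquad\int d_{n,h}\,dx=-\frac d{dt}\int w_{n,h}^+dx.
\end{equation}
The function $Y_n(t)=\sum_{j\geq1}2^{-j}\int w^+_{n,2^{-j}}dx$ is therefore nonincreasing, and $Y_n(-n/2)\leq Cn^{3/4}$. The interval $[-n/2,0]$ contains at least $cn^{7/8}$ disjoint intervals of length $n^{1/8}$. On one of them, say $[s_n-n^{1/8},s_n]$, the function $Y_n$ decreases by at most $Cn^{-1/8}$.

\medskip
\textbf{Step III. The limits are monotone.}
Let $U$ be a locally uniform limit point of $u_n(s_n+\cdot,x_n+\cdot)$ on $t\leq0$, where the $x_n$ are arbitrary. Fix $h=2^{-j}$ and put $w=U(\cdot+h)-U$. By Step II, the corresponding translates of $d_{n,h}$ tend to zero in $L^1_{loc}((-\infty,0]\times\rr)$. Passing to the limit in \eqref{defect}, we find that $w^+$ solves the same linear equation as $w$. So does $w^-=w^+-w$.

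By Lemma \ref{propagator}(i), each of $w^+$ and $w^-$ either vanishes identically or is positive almost everywhere at $t=0$. They cannot both be positive, so $w$ has one sign. The same sign occurs for infinitely many $j$. Hence $U$ is either nonincreasing in $x$ for all $t\leq0$, or nondecreasing in $x$ for all $t\leq0$.

\medskip
\textbf{Step IV. Nondecreasing limits are constant.}
Suppose that $U$ is nondecreasing. By Helly's theorem we can apply Lemma \ref{hyperbolic} to $v_m(t,x)=U(m(t-1),mx)$, $m\to\infty$. The limit is an entropy solution with $v(1,x)=U(0,\pm\infty)$ for $\pm x>0$. By the classical estimate of Oleinik \cite{Ol}, an entropy solution with a uniformly convex flux has no upward jump at a positive time. Thus $U(0)$ is constant. The same argument applies at any earlier time.

\medskip
\textbf{Step V. Conclusion.}
By Steps III and IV, Lemma \ref{slopes} applies to $u_n(s_n+\cdot,\cdot)$. It gives $\partial_xf'(u_n(s_n))\leq W_n$ for some positive numbers $W_n\to0$. By Theorem \ref{stability}, $\partial_xf'(u_n(0))\leq2W_n$ for large $n$. In view of \eqref{approx}, $u(0)$ is nonincreasing.
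\end{proof}

\begin{proof}[Proof of Theorem \ref{oleinik}]
We may assume that $\eps$ is small. We first treat the data with ${\rm Lip}\,\varphi\leq\ell$, for a given $\ell$. There is a time $T_0=T_0(\eps,\ell)$ such that all the corresponding solutions satisfy $\partial_xf'(u(T_0))\leq W_\eps$. Otherwise we could choose solutions that violate this bound at times $t_n\to\infty$, and shift these times to zero. By Theorem \ref{liouville} they would satisfy the hypothesis of Lemma \ref{slopes}, a contradiction. Theorem \ref{stability} now gives
\begin{equation}\label{lipcase}
\partial_xf'(u(t))\leq\frac{1+\eps}{t-T_0},\qquad t>T_0.
\end{equation}
After renaming $\eps$, this is the last assertion of the theorem.

Now let $\varphi$ be arbitrary and let $t$ be large. By Lemma \ref{regularity} there is a constant $\ell$, independent of $\varphi$, such that
\begin{equation}\label{almost}
|u(s,x)-u(s,y)|\leq\ell|x-y|+\eta\quad\text{for } s\geq\eps t,\qquad\eta=|I|e^{-\sigma_0\eps t/2}\leq1.
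\end{equation}
The function $\inf_y(u(\eps t,y)+\ell|x-y|)$ is $\ell$-Lipschitz, takes values in $I$, and differs from $u(\eps t)$ by at most $\eta$. Let $\tilde u$ be the solution with this datum at time $\eps t$. By Lemma \ref{propagator}(iii),
\[
\int_{x-1}^{x+1}|u(t,y)-\tilde u(t,y)|dy\leq C(1+t)\eta,\qquad\forall\, x\in\rr.
\]
We average over $[x,x+\eta^{1/2}]$, using \eqref{almost} and the Lipschitz bound for $\tilde u$. This gives $\sup|u(t)-\tilde u(t)|\leq C(1+t)\eta^{1/2}$. Applying \eqref{lipcase} to $\tilde u$ we obtain, for $x<y$,
\[
f'(u(t,y))-f'(u(t,x))\leq\frac{(1+\eps)(y-x)}{(1-\eps)t-T_0}+C(1+t)e^{-\sigma_0\eps t/4}.
\]
After renaming $\eps$, this is \eqref{main} for all $t$ larger than a time that does not depend on $\varphi$. For the remaining times it suffices to increase $C_\eps$.
\end{proof}

\section{Long-time behaviour of the solutions}\label{expansion}

\begin{proof}[Proof of Theorem \ref{asimp}]
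By \eqref{main} we have, for $x<y$,
\begin{equation}\label{onesided}
u(t,y)-u(t,x)\leq p(y-x)+\eta,\qquad p=\frac{1+\eps}{\beta t},\quad\eta=C_\eps e^{-c_\eps t}.
\end{equation}

For (i), suppose that $u(t,y)-\ou=d+\eta$ with $d>0$. Then $u(t,x)-\ou\geq d-p(y-x)$ for $x<y$. Hence
\[
\frac{d^2}{2p}\leq\|u(t)-\ou\|_{L^1(\rr)}\leq\|\varphi-\ou\|_{L^1(\rr)},
\]
where the last inequality follows from Lemma \ref{propagator}(iii). Negative values of $u(t)-\ou$ are treated in the same way, looking to the right of the point.

For (ii), note that any two values of $u(t)$ are attained, in either order, at points $x<y\leq x+L$.

For (iii), let $t_n\to\infty$ and let $x_n$ belong to the set described in the statement. Along a subsequence, $x_n/t_n\to\xi\in[-\infty,\infty]$. Put $v_n(t,x)=u(t_nt,x_n+t_nx)$. For $t>0$, \eqref{onesided} shows that $v_n(t,x)-(1+\eps)x/(\beta t)$ differs from a nonincreasing function by a quantity that tends to zero uniformly. So $\{v_n(t)\}_n$ is relatively compact in $L^1_{loc}(\rr)$. The data $v_n(0)$ converge to the Riemann data translated by $-\xi$, or to $u_\pm$ if $\xi=\pm\infty$.

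By Lemma \ref{hyperbolic}, $v_n(1)\to U(1,\xi+\cdot)$ in $L^1_{loc}(\rr)$, with the obvious meaning when $\xi$ is infinite. This limit is continuous at the origin. For any $\delta>0$, \eqref{onesided} gives
\[
\frac1\delta\int_0^\delta v_n(1,x)dx-C_\eps\delta-o(1)\leq v_n(1,0)\leq\frac1\delta\int_{-\delta}^0v_n(1,x)dx+C_\eps\delta+o(1).
\]
Letting $n\to\infty$ and then $\delta\to0$, we get $u(t_n,x_n)-U(t_n,x_n)\to0$.
\end{proof}

\section{Monotone difference schemes}\label{schemes}

\begin{proof}[Proof of Theorem \ref{discrete}]
Replacing $F$ by $F\Delta t/\Delta x$, we may assume that $\Delta t=\Delta x=1$. By monotonicity the solutions stay in $I$. The difference of two solutions satisfies
\begin{equation}\label{dlinear}
w_j^{n+1}=(P_nw^n)_j=\sum_{i=-l}^rk^n_{j,i}w^n_{j+i},\qquad c\leq k^n_{j,i}\leq C.
\end{equation}
Here $k^n_{j,i}$ is the mean of $\partial_iH$ over the segment joining the two solutions, and the constants now depend on $F$ and $I$. Since the scheme is conservative, the column sums of $P_n$ are equal to one.

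\medskip
\textbf{Step I. Propagation of small slopes.}
We claim that, for small $W>0$,
\begin{equation}\label{dstep}
\sup_jD_j^n\leq W\quad\Longrightarrow\quad\sup_jD_j^{n+1}\leq W-W^2+CW^3.
\end{equation}
Fix $j$ and let $\rho=\sum_{i=-l}^r(W-D^n_{j+i})\geq0$. If $\rho\geq C_0W$ with $C_0$ large, then \eqref{dlinear}, applied to $w_j=u_{j+1}-u_j$, gives $D_j^{n+1}\leq0$. We may thus assume that $\rho\leq C_0W$.

In the variable $v=f'(u)$ the scheme is given by a function $\tilde H$ of class $C^3$. At a constant state $(v,\dots,v)$ its partial derivatives satisfy
\[
\tilde H_i\geq c,\qquad\sum_i\tilde H_i=1,\qquad\sum_ii\tilde H_i=-v.
\]
Differentiating in $v$ gives $\sum_{i,i'}\tilde H_{ii'}=0$ and $\sum_{i,i'}i\tilde H_{ii'}=-1$. Let $e_i=v^n_{j+i}-v^n_j$, so that $e_i=iW+O(\rho)$ for $-l\leq i\leq r+1$. Taylor's formula at the constant state $v^n_j$ yields
\begin{align*}
D_j^{n+1}&=\sum_i\tilde H_iD^n_{j+i}+\frac12\sum_{i,i'}\tilde H_{ii'}(e_{i+1}e_{i'+1}-e_ie_{i'})+O(W^3)\\
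&\leq W-c\rho-W^2+CW\rho+CW^3.
\end{align*}
This proves \eqref{dstep}. Iterating it we obtain the second assertion of the theorem.

\medskip
\textbf{Step II. The slopes become small in a uniform time.}
By Step I, the first assertion follows if, for each $\eta>0$, there is a time $N$ such that $\sup_jD_j^N\leq\eta$ for all data. Suppose that this fails. Then for every $N$ some solution has $D_0^N>\eta$. Since the stencil is finite, we may take this solution periodic, with period between $N$ and $CN$. The sums in $j$ below are taken over one period.

For any periodic solution of \eqref{dlinear} we have
\begin{equation}\label{ddefect}
\sum_j(w_j^n)^+-\sum_j(w_j^{n+1})^+=\sum_j\min\big\{(P_n(w^n)^+)_j,(P_n(w^n)^-)_j\big\}.
\end{equation}
First take $w=u-\xi$ with $\xi\in I$. When $\xi$ lies between $u^n_{j-l}$ and $u^n_{j-l+1}$, the $j$-th minimum is at least $c\min\{|u^n_{j-l}-\xi|,|u^n_{j-l+1}-\xi|\}$. Integrating in $\xi$ and summing in $n$ we get
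\[
\sum_n\sum_j(u^n_{j+1}-u^n_j)^2\leq CN.
\]
Hence $\sum_j|u^n_{j+1}-u^n_j|\leq CN^{1/2}$ at some time $n\leq N/2$.

Next take $w_j=u_{j+1}-u_j$ in \eqref{ddefect}. There is a subinterval of $[N/2,N]$, of length about $N^{1/4}$ and with integer midpoint $s_N$, on which the right hand sides of \eqref{ddefect} add up to at most $CN^{-1/4}$. Let $U$ be a pointwise limit point of the solutions recentred at $(s_N,j_N)$, where the $j_N$ are arbitrary. It solves \eqref{scheme} for all $n\in\mathbb Z$. For $w_j=U_{j+1}-U_j$ all the minima in \eqref{ddefect} vanish, so $w^+$ and $w^-$ both solve \eqref{dlinear}.

A nonzero nonnegative solution of \eqref{dlinear} is positive on a forward cone $-r(n-n_0)\leq j-j_0\leq l(n-n_0)$, and any two such cones intersect. Therefore $w$ has one sign. If $U$ is nondecreasing, we argue as in Step IV of the proof of Theorem \ref{liouville}. In place of Lemma \ref{hyperbolic} we use the convergence of monotone conservative schemes to the entropy solution, in $L^1_{loc}(\rr)$ at each time, whenever the data converge in $L^1_{loc}(\rr)$, see \cite{CM}. This shows that $U$ is constant.

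All the limits $U$ are thus nonincreasing, and so $\limsup_N\sup_jD_j^{s_N}\leq0$. By \eqref{dstep} this contradicts $D_0^N>\eta$ for large $N$.
\end{proof}

\end{document}
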